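\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Bl}{Bl}

\numberwithin{equation}{section}
\newtheorem*{bthm}{Blowup Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The cycle map of a family of nodal curves]
{A short proof of the blowup theorem\\
for the cycle map of a family of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ran's theorem that, for a generically smooth
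family of nodal curves, the relative Hilbert scheme of points is the blowup
of the relative symmetric product in its reduced discriminant locus. The
divisor of nonreduced subschemes is flat over the base, hence reduced, and
this makes it unnecessary to find equations for the discriminant locus.
As a complement, we obtain the structure of node scrolls from a direct
construction.
\end{abstract}

\maketitle
\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}

On a smooth curve, a finite subscheme is determined by its cycle, and the
Hilbert scheme of points is the symmetric product. This fails as soon as the
curve acquires a node: a cycle containing the node more than once comes from
a positive-dimensional family of subschemes. Ran discovered that, in a
generically smooth family, the whole difference between the two spaces is
accounted for by one blowup. The aim of this note is a short and
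self-contained proof of that fact.

Let $B$ be a complex variety, reduced and irreducible but of any dimension
and with any singularities. Let
\[\pi:X\to B\]
be a flat quasi-projective morphism whose fibres are curves with at most
nodes, and which is smooth over a dense open subset $B^\circ\subset B$.
Denote by
\[c:H=X^{[m]}_B\longrightarrow S=X^{(m)}_B\]
the cycle map from the relative Hilbert scheme of length-$m$ subschemes to
the relative symmetric product. The \emph{discriminant locus} $D\subset S$
is the set of cycles with a repeated point, with its reduced scheme
structure. The main theorem of \cite{R}, announced in \cite{Rcycle}, is the
following.

\begin{bthm}[Ran]
As a scheme over $S$, the Hilbert scheme $H$ is isomorphic to $\Bl_DS$.
\end{bthm}

The proof in \cite{R} reduces to the family $xy=t$, builds a model of $H$
along the entire punctual Hilbert scheme, and pulls it back to the Cartesian
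product. There it finds generators for the ideal of the big diagonal, by
computing the orders of vanishing of mixed Vandermonde determinants on the
components of the special fibre. It then matches their syzygies with the
equations of the model, and descends to the symmetric product.

We never determine the ideal $I_D$. We work instead with the subscheme
$\Delta\subset H$ on which the trace form of the universal subscheme
degenerates. There are three steps.
\begin{enumerate}
\item[(i)] The Hilbert scheme of $xy=t$ is covered by charts
$\{uv=t\}\times\A^{m-1}$ (\S\ref{charts}).
\item[(ii)] Hence $\Delta$ is a Cartier divisor, flat over $B$. It is reduced
over $B^\circ$, so it is reduced (\S\ref{reduced}).
\item[(iii)] Products of two Pl\"ucker coordinates give elements of $I_D$
which generate $I_\Delta$ on $H$. By (ii), the remaining elements of $I_D$
can add nothing, so $H$ maps to the blowup. Cramer's rule shows that this map
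is an embedding (\S\ref{proof}).
\end{enumerate}

Two of these steps have clear sources. The calculation in (i) is the one Ran
makes over Artin rings in \cite[Theorems 2 and 3]{Rnote}; we give it in full,
in a shorter form valid over any ring. The use of determinants and Cramer's
rule in (iii) is Haiman's method for the affine plane \cite{Ha}.
Ekedahl--Skjelnes \cite{ES} and Rydh--Skjelnes \cite{RS} extended it to
arbitrary families, and the trace identity \eqref{key} is taken from them.
They prove that the closure of the locus of reduced subschemes is the blowup
of an \emph{ideal of norms}. To get the Blowup Theorem from this, one would
still have to show that the closure is all of $H$, and that the ideal of
norms has the same blowup as its radical $I_D$. Our contribution is the
observation that (ii) settles both questions together. We do not invoke their
theorem, nor the general results on Hilbert schemes of planar curves in
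\cite{AIK,BGS,Rk}, nor any statement from Ran's papers. The three textbook
facts we quote are listed in \S\ref{facts}.

Part 2 is a complement, not needed for the Blowup Theorem. It gives a short
proof of the other result stated in the introduction of \cite{R}, the Node
Scroll Theorem.

\medskip\noindent
\textbf{Conventions.} The ground field is $\C$. Projective bundles
parametrize rank-one quotients.

\part{The blowup theorem}

\section{Cycle map and trace form}\label{review}

\subsection{Traces}\label{traces}
Let $\E$ be the direct image on $H$ of the structure sheaf of the universal
subscheme. It is a locally free $\OO_H$-algebra of rank $m$. Put $L=\det\E$.
The trace form of $\E$ induces
\[\disc:L^{\otimes2}\to\OO_H,\qquad
(e_1\wedge\dots\wedge e_m)\otimes(e'_1\wedge\dots\wedge e'_m)
\mapsto\det\bigl(\Tr(e_ie'_j)\bigr),\]
and we define $\Delta\subset H$ by taking $I_\Delta$ to be the image. A local
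basis $(e_i)$ of $\E$ gives a local equation $\delta=\det(\Tr(e_ie_j))$ of
$\Delta$, which commutes with base change and is multiplicative for disjoint
unions of subschemes. A finite $\C$-algebra is reduced exactly when its trace
form is nondegenerate, so
\begin{equation}\label{sets}
\Delta=c^{-1}(D)\quad\text{as sets.}
\end{equation}

Suppose that $B$ and $X=\Spec R$ are affine. Functions on $S$ are symmetric
tensors in $R^{\otimes m}$, and $c^*$ is by definition their action on the
line bundle $\bigwedge^m\E$. For $h\in R$, write $h_{(k)}$ for its pullback
from the $k$th factor of the fibre power $X^m_B$. The tensor
$\sum_k h_{(k)}$ acts on $\bigwedge^m\E$ by the Leibniz rule, so
\begin{equation}\label{trace}
c^*\bigl(h_{(1)}+\dots+h_{(m)}\bigr)=\Tr(h).
\end{equation}
In general, any finite subset of a fibre of $\pi$ lies in an affine open
$U\subset X$ over an affine open of $B$. The sets $U^{(m)}_B$ cover $S$, and
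their preimages are the $U^{[m]}_B$. The map $c$ is proper, since it is the
restriction, over an open subset of the target, of the cycle map of a
projective closure of $X/B$.

We shall prove the Blowup Theorem in the following form, which also
identifies the polarization of the blowup. In the notation of \cite{R},
$L=\OO(-\Gamma^{(m)})$.

\begin{thm}\label{main}
The scheme $c^{-1}(D)$ equals $\Delta$. It is a reduced Cartier divisor,
with ideal isomorphic to $L^{\otimes2}$, and the induced map $H\to\Bl_DS$ is
an isomorphism.
\end{thm}

\subsection{Standard facts}\label{facts}
\begin{enumerate}
\item[(A)] Let $p\in X$ be a closed point and
$\Lambda=\widehat\OO_{B,\pi(p)}$. As a $\Lambda$-algebra,
$\widehat\OO_{X,p}$ is $\Lambda[[x]]$ if $\pi$ is smooth at $p$, and
otherwise $\Lambda[[x,y]]/(xy-t)$ for some $t\in\m_\Lambda$
\cite[Ch.~X, \S2]{ACG}.
\item[(B)] Let $\Lambda\to A$ be a flat local homomorphism of noetherian
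local rings. If $\delta\in A$ is a nonzerodivisor on $A/\m_\Lambda A$, then
it is a nonzerodivisor on $A$, and $A/\delta A$ is flat over $\Lambda$
\cite[Theorem 22.5]{Ma}.
\item[(C)] A proper monomorphism is a closed immersion \cite[18.12.6]{EGA}.
\end{enumerate}
As usual for schemes of finite type over $\C$, we test flatness, reducedness
and nonzerodivisors in the completed local rings of closed points.

\section{Local charts}\label{charts}

\subsection{The line}\label{line}
For a $\C$-algebra $\Lambda$, the Hilbert scheme of $n$ points of
$\A^1_\Lambda$ is the space $\A^n_\Lambda$ of monic polynomials of degree
$n$. Here $\delta$ is the classical discriminant. As a polynomial over $\C$
in the coefficients, it is irreducible for $n\geq2$ and equal to $1$ for
$n=1$.

\subsection{The node}
Let $t\in\Lambda$, and put
\[R=\Lambda[x,y]/(xy-t),\qquad V=\Spec R.\]
The $\Lambda$-module $R$ is free on $1$ and the positive powers of $x$ and
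of $y$. For $a,b\geq0$ with $a+b+1=n$, let $M\subset R$ be the span of
\begin{equation}\label{basis}
1,\ x,\dots,x^a,\ y,\dots,y^b.
\end{equation}

\begin{lem}\label{chart}
The ideals $I\subset R$ with $R=M\oplus I$ correspond bijectively to the
quadruples $(P,Q,u,v)$, where $P\in\Lambda[x]$ and $Q\in\Lambda[y]$ are monic
of degrees $a$ and $b$, and $u,v\in\Lambda$ satisfy $uv=t$. The ideal of a
quadruple is generated by
\[F=xP+uQ,\qquad G=yQ+vP.\]
\end{lem}

\begin{proof}
Given a quadruple, we have $yF=uG$ and $xG=vF$. So the ideal $(F,G)$ is
spanned over $\Lambda$ by the elements $x^iF$ and $y^iG$, $i\geq0$. Modulo
$M$, these are monic polynomials in $x$ of degree $a+1+i$ and in $y$ of
degree $b+1+i$, respectively. They therefore map to a basis of $R/M$, and
$R=M\oplus(F,G)$.

Conversely, if $R=M\oplus I$, then $I$ contains a unique $F\in x^{a+1}+M$
and a unique $G\in y^{b+1}+M$. They can be written uniquely as
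\[F=xP(x)+Q_1(y),\qquad G=yQ(y)+P_1(x),\]
with $P,Q$ monic of degrees $a,b$, and $\deg P_1\leq a$, $\deg Q_1\leq b$.
Let $u$ be the coefficient of $y^b$ in $Q_1$, and $v$ that of $x^a$ in $P_1$.
Then
\[yF-uG=(tP-uP_1)+y(Q_1-uQ)\]
lies in $M\cap I=0$. The positive powers of $y$ give $Q_1=uQ$, and the
coefficient of $x^a$ gives $t=uv$. By symmetry $P_1=vP$. Finally, the
inclusion $(F,G)\subset I$ is an equality, because both sides are complements
of $M$.
\end{proof}

\begin{cor}\label{node}
Let $\Lambda$ be local with residue field $\C$, and $t\in\m_\Lambda$. Then
$V^{[n]}_\Lambda$ is flat over $\Lambda$, and $\delta$ is a nonzerodivisor on
its closed fibre.
\end{cor}

\begin{proof}
Apply the lemma over all $\Lambda$-algebras. It identifies the open subscheme
of $V^{[n]}_\Lambda$ on which \eqref{basis} is a basis of $\E$ with
\[\Spec\bigl(\Lambda[u,v]/(uv-t)\bigr)\times\A^{n-1},\]
which is flat over $\Lambda$. These charts cover. Indeed, in the algebra of a
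length-$n$ subscheme over a field, take $a$ maximal with $1,\dots,x^a$
independent, and then $b$ maximal with \eqref{basis} independent. The span of
\eqref{basis} contains all powers of $x$ and is stable under multiplication
by $y$, so it is the whole algebra.

The closed fibre of a chart is the reduced union of the hyperplanes $u=0$ and
$v=0$ in $\A^{n+1}$. By symmetry, it suffices to show that $\delta\neq0$ at a
general point of $v=0$. There $u\neq0$, so $I=(F)$. On the two axes, $F$
restricts to $xP(x)+uQ(0)$ and to $uQ(y)$. For general $P,Q,u$, both
polynomials have only simple, nonzero roots, so the subscheme is reduced.
\end{proof}

\section{Flatness and reducedness of the discriminant}\label{reduced}

We return to the family $X/B$. The following remark carries reducedness from
the smooth fibres to the whole family.

\begin{lem}\label{spread}
A scheme which is flat over $B$, and whose part over $B^\circ$ is reduced, is
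reduced. In particular, $X^m_B$ and its quotient $S$ are reduced.
\end{lem}

\begin{proof}
Locally, a nilpotent function vanishes over $B^\circ$, so it is killed by a
nonzero function from $B$. A flat module over a domain is torsion-free.
\end{proof}

\begin{prop}\label{delta}
The subscheme $\Delta\subset H$ is a Cartier divisor. It is flat over $B$
and reduced.
\end{prop}

\begin{proof}
Let $z\in H$ be a closed point over $o\in B$, and put
$\Lambda=\widehat\OO_{B,o}$. Write $z=z_1\amalg\dots\amalg z_r$, with $z_i$ of
length $n_i$ and supported at a single point $p_i$. By (A), the completion of
$X$ at $p_i$ is the completion at the origin of a curve $V_i$ over $\Lambda$,
which is either $\A^1_\Lambda$ or $xy=t_i$. A deformation of $z$ over an Artin
local $\Lambda$-algebra is a disjoint union of deformations of the $z_i$, and
these only involve the completions at the $p_i$. Hence $\widehat\OO_{H,z}$ is
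the completed local ring at $(z_1,\dots,z_r)$ of
\begin{equation}\label{product}
(V_1)^{[n_1]}_\Lambda\times_\Lambda\dots\times_\Lambda(V_r)^{[n_r]}_\Lambda,
\end{equation}
and $\delta$ is, up to a unit, the product $\delta_1\cdots\delta_r$ of the
discriminants of the factors.

By \S\ref{line} and Corollary \ref{node}, each factor is flat over $\Lambda$,
and $\delta_i$ is a nonzerodivisor on its closed fibre. So \eqref{product} is
flat over $\Lambda$. Its closed fibre is a product over $\C$, on which each
$\delta_i$, and hence $\delta$, remains a nonzerodivisor. Now (B) shows that
$\Delta$ is Cartier and flat over $B$ at $z$.

If $o\in B^\circ$, every $V_i$ is a line. Then $\Delta$ is formally
isomorphic at $z$ to $B\times\{\delta_1\cdots\delta_r=0\}\subset B\times\A^m$.
This scheme is reduced, since the $\delta_i$ are squarefree polynomials in
disjoint sets of variables. By Lemma \ref{spread}, $\Delta$ is reduced
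everywhere.
\end{proof}

\section{Cramer's rule and proof of the Blowup Theorem}\label{proof}

\subsection{Determinants}
Theorem \ref{main} is local on $S$, so we may take $B$ and $X=\Spec R$ affine.
For $f=(f_1,\dots,f_m)\in R^m$, let $[f]$ be the section
$f_1\wedge\dots\wedge f_m$ of $L$. Let $H_f\subset H$ be the open set on which
$[f]$ generates $L$, that is, on which the $f_i$ form a basis of $\E$. These
sets cover $H$. For $f,g\in R^m$, put
\[d(f,g)=\det\bigl((f_i)_{(k)}\bigr)\,\det\bigl((g_j)_{(k)}\bigr)
=\det\Bigl(\sum_k(f_ig_j)_{(k)}\Bigr).\]
This is a symmetric function on $X^m_B$. By the first expression it vanishes
wherever two points coincide, so $d(f,g)\in I_D$. By the second expression and
\eqref{trace},
\begin{equation}\label{key}
c^*d(f,g)=\disc([f]\otimes[g]).
\end{equation}

\begin{lem}\label{pullback}
$I_D\OO_H=I_\Delta$.
\end{lem}

\begin{proof}
By \eqref{key}, $c^*d(f,f)$ generates $I_\Delta$ on $H_f$, so
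$I_\Delta\subset I_D\OO_H$. Conversely, sections of $I_D\OO_H$ vanish at every
point of $\Delta$ by \eqref{sets}, and $\Delta$ is reduced by Proposition
\ref{delta}.
\end{proof}

\subsection{End of the proof}
As $\Delta$ is Cartier, $\disc$ is an isomorphism
$L^{\otimes2}\simeq I_\Delta$. Lemma \ref{pullback} and the universal property
of blowing up give an $S$-morphism
\[\beta:H\to Y=\Bl_DS,\]
which is proper because $c$ is. It remains to show that $\beta$ is an
isomorphism.

Let $Y_f\subset Y$ be the open set on which $d(f,f)$ generates the invertible
ideal $I_D\OO_Y$. That ideal pulls back to $I_\Delta\simeq L^{\otimes2}$, so
\eqref{key} gives $\beta^{-1}(Y_f)=H_f$. It also shows that the regular
function $d(f,g)/d(f,f)$ on $Y_f$ pulls back to $[g]/[f]$. By Cramer's rule,
the image in $\E|_{H_f}$ of any $h\in R$ is
\[\sum_{i=1}^m\frac{[f_1,\dots,f_{i-1},h,f_{i+1},\dots,f_m]}{[f]}\,f_i.\]
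Thus the universal quotient
$R\otimes_{\OO_B}\OO_{H_f}\to\E|_{H_f}\simeq\OO_{H_f}^{\,m}$ has all its
coefficients pulled back from $Y_f$. Two morphisms from any scheme to $H_f$
which agree after composition with $\beta$ therefore classify the same
subscheme, and so are equal. Hence $\beta$ is a monomorphism, and by (C) a
closed immersion.

A sum of $m$ distinct points is the cycle of a subscheme. So the image of
$\beta$ contains the dense open subset $S\setminus D$ of $Y$, and $\beta$ is
surjective. Finally $Y$ is reduced, being a blowup of the reduced scheme $S$.
A surjective closed immersion into a reduced scheme is an isomorphism. This
proves Theorem \ref{main}, and with it the Blowup Theorem.\qed

\begin{rem}
The proof does not produce the explicit generators of $I_D$ given in
\cite[\S4.4]{R}. On the other hand, it needs no descent along $X^m_B\to S$.
Such descent is delicate, because this map is not flat: for $m=2$ and the
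family $xy=t$, its fibre over twice the node is
$\Spec\C[\xi,\eta]/(\xi,\eta)^2$, of length $3$, where $\xi=x_1-x_2$ and
$\eta=y_1-y_2$.
\end{rem}

\part{A complement on node scrolls}

\section{Construction and polarization of node scrolls}

\subsection{Set-up}
Let $T$ be a variety over $B$, and let $\theta$ be a section of $X_T/T$ whose
values are nodes, with branches labelled $x$ and $y$. Let
$\phi:X^\theta\to X_T$ be the partial normalization along $\theta$. The
preimage of $\theta$ consists of two disjoint sections $\theta_x,\theta_y$ in
the smooth locus of $X^\theta/T$, with conormal bundles $\psi_x,\psi_y$.
Taking the difference of the values on these sections gives a sequence
\begin{equation}\label{glue}
0\to\OO_{X_T}\to\phi_*\OO_{X^\theta}\to\theta_*\OO_T\to0,
\end{equation}
which is exact after any base change. We omit base changes from the notation
and write line bundles additively.

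Fix $1\leq j<n\leq m$ and put $k=m-n$. Let $K=(X^\theta)^{[k]}_T$, with
universal subscheme $W$, and let $-\Gamma^{(k)}$ be the determinant of $\OO_W$
over $K$. Near $\theta_x$ the ideal $I_W$ is invertible. The subscheme
$\theta_x^{-1}(W)\subset K$ is a Cartier divisor, denoted $[k]_*\theta_x$.
Indeed, the local description \eqref{product} does not require generic
smoothness, and there this subscheme is cut out by a coordinate, the constant
term of a monic polynomial. The same applies to $\theta_y$.

Let $K^\circ$ be the complement of these two divisors. The pairs
$(w,\phi(w)\amalg z)$, where $w\in K^\circ$ and $z$ is defined at the node by
an ideal
\begin{equation}\label{pencil}
(\lambda x^{n-j}+\mu y^j,\ x^{n-j+1},\ y^{j+1}),\qquad[\lambda:\mu]\in\PP^1,
\end{equation}
form a $\PP^1$-bundle over $K^\circ$. The \emph{node scroll} $F^{m,n}_j$ of
\cite[\S8]{R} is its extension to a $\PP^1$-bundle over $K$ inside
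$K\times_BH$. Since $K^\circ$ is the complement of a Cartier divisor, such an
extension can only be the schematic closure, which we take as the definition.
Put
\[D^n_j=\Gamma^{(k)}-\binom{n-j+1}{2}\psi_x-\binom j2\psi_y
+(n-j+1)[k]_*\theta_x+j[k]_*\theta_y.\]

\begin{thm}[Ran's Node Scroll Theorem]
There is an isomorphism
$F^{m,n}_j\simeq\PP\bigl(\OO(-D^n_j)\oplus\OO(-D^n_{j+1})\bigr)$ over $K$,
under which the pullback of $L$ corresponds to $\OO(1)$.
\end{thm}

\subsection{Proof}
We push an ideal down from the normalization and impose one linear condition
at the node. This device is familiar from compactified Jacobians \cite{OS};
compare also \cite[\S3.2.4]{Pe}.

Put $a=n-j$ and $b=j$, and consider the ideal $\M=I_W(-a\theta_x-b\theta_y)$
on $X^\theta_K$. The quotient by $\M$ has a filtration whose graded pieces are
$\OO_W$ and the line bundles
\[i\psi_x-[k]_*\theta_x\quad(0\leq i<a),\qquad
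i\psi_y-[k]_*\theta_y\quad(0\leq i<b).\]
So it is locally free of rank $m$ over $K$, with determinant
\[N=-\Gamma^{(k)}+\binom a2\psi_x+\binom b2\psi_y
-a[k]_*\theta_x-b[k]_*\theta_y.\]
Since $a,b\geq1$, the sequence \eqref{glue} shows that $\phi_*\M$ is an ideal
of $\OO_{X_K}$, whose quotient is locally free of rank $m-1$ with the same
determinant $N$. Let
\[E=\theta_x^*\M\oplus\theta_y^*\M
=\OO(a\psi_x-[k]_*\theta_x)\oplus\OO(b\psi_y-[k]_*\theta_y).\]
Over $\PP(E)$, let $J$ be the kernel of the surjection
$\phi_*\M\to\theta_*E\to\theta_*\OO(1)$. It is an ideal whose quotient is
locally free of rank $m$, with determinant $N\otimes\OO(1)$. It thus defines a
proper map $\PP(E)\to K\times_BH$, under which $L$ pulls back to
$N\otimes\OO(1)$.

This map is a monomorphism, since the pair $(W,J)$ determines the quotient
$\phi_*\M/J$ of $E$. By (C) it is a closed immersion. Over $K^\circ$ we have
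$\phi_*\M=(x^a,y^b)$ near the node, so $J$ runs through the ideals
\eqref{pencil}. The image is therefore $F^{m,n}_j$. Replacing $E$ by
\[E\otimes N=\OO(-D^n_j)\oplus\OO(-D^n_{j+1})\]
turns $N\otimes\OO(1)$ into $\OO(1)$, which proves the theorem.\qed

\end{document}
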